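\documentclass[10pt,final,letterpaper,twocolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\eqd}{\stackrel{\rm d}{=}}

\title{A short proof that broadcast delay per packet\\ decreases with the blocklength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A block of $c$ packets is sent to $n$ receivers over independent erasure channels, using random linear combinations over a field of size $d$. Xie and Weber proved that the expected delay per packet decreases in $c$, by separate arguments for finite and infinite $d$. First, we give one short proof for all $d$, which uses the triangle inequality and a comparison of two geometric distributions. The proof identifies the cases of equality and shows that every moment of the delay per packet is nonincreasing. Second, we rederive the limit of the delay per packet as $c\to\infty$. Third, we show that the expected delay per packet need not be convex in $c$, which disproves a conjecture of Xie and Weber.
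\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns the time $Y_{n:n}^{(c)}$ that a transmitter needs to deliver a block of $c$ packets to $n$ receivers, when it sends one random linear combination of the packets in each slot and receiver $j$ hears each slot with probability $q_j$. We study how the expected delay per packet,
\begin{equation}
D_c \equiv \frac{1}{c}\,\Ebb\left[Y_{n:n}^{(c)}\right],
\end{equation}
depends on $c$. Our main purpose is a simple and self-contained proof of the theorem of Xie and Weber \cite[Props.~16 and~17]{XieWeb} that $D_c$ is decreasing, whatever the field size and the reception probabilities.

\subsection{Motivation and related work}

The delay gain of coding over scheduling on broadcast erasure channels was quantified by Eryilmaz, Ozdaglar, M\'edard, and Ahmed \cite{EryOzd}. Bounds of Cogill, Shrader, and Ephremides \cite{CogShr} show that $D_c\to 1/\min_j q_j$. Su, Sun, and Zhang \cite{SuSun} proved a corresponding limit theorem for systematic binary codes. Such limits do not tell a designer whether a given increase in the blocklength will help.

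Xie and Weber \cite{XieWeb} showed that it does, and theirs is the only earlier proof known to us that covers finite fields. They single out the slowest receiver and study its waiting times between successive rank increases. The identity of that receiver depends on the waiting times themselves, and most of their effort goes into this dependence. For an infinite field they use a symmetry lemma and a lemma on strictness. For a finite field they establish a Markov property of the selected index, and compute how two geometric variables compare when their sum is given \cite[Lems.~4--7]{XieWeb}.

Our proof selects no receiver and uses no conditioning. It borrows two ideas. The first is to write an average of $c+1$ terms as the mean of its $c+1$ leave-one-out averages. This is a standard route to the classical fact that the expectation of a convex function of an average of \emph{exchangeable} variables is nonincreasing in the number of terms; see Marshall and Proschan \cite{MarPro} for the fact, and Mattei and Garreau \cite[\S3]{MatGar} for this route. The fact already gives $D_{c+1}\le D_c$ for an infinite field. The second idea, which appears in \cite{XieWeb}, is that blocks of different lengths should be aligned at their ends.

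For a finite field the waiting times are not exchangeable. Our observation is that the leave-one-out argument does not need them to be: after the alignment, each leave-one-out sum is stochastically no larger than the sum for the shorter block. Related comparisons for weighted sums of independent, non-identical scalar variables are studied by Ma \cite{Ma}. None of the results cited here is assumed in our proofs.

\subsection{Outline}

We describe the model in \S\ref{sec:model} and give the complete proof of monotonicity in \S\ref{sec:mono}. Two complements, on which that proof does not rely, are stated in \S\ref{sec:further}: $i)$ the limit of the delay per packet, and $ii)$ the failure of convexity. We conclude in \S\ref{sec:conclusion}. The proofs for \S\ref{sec:further} are in the Appendix. Table~\ref{tab:summary} lists each result with its assumptions.

\begin{table}[!ht]
\centering
\caption{Summary of results}
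\label{tab:summary}
\begin{tabular}{cl}
\S\#/Result & \textbf{Title}/Description \\ \hline\hline
\textbf{\S\ref{sec:mono}} & \textbf{Monotonicity of the delay per packet} \\
Prop.~\ref{prop:mono} & $D_c$ decreasing, with equality cases (A1, A2) \\
Cor.~\ref{cor:icx} & All moments of $Y_{n:n}^{(c)}/c$ nonincreasing (A1, A2) \\ \hline\hline
\textbf{\S\ref{sec:further}} & \textbf{Further dependence on the blocklength $c$} \\
Prop.~\ref{prop:limit} & Limit of $Y_{n:n}^{(c)}/c$ (A1, A2) \\
Prop.~\ref{prop:nonconvex} & $D_c$ need not be convex (A3) \\ \hline\hline
\end{tabular}
\end{table}

\section{Model and notation}
\label{sec:model}

Let $\Nbb=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. A $\Geo(p)$ random variable (RV) is the index of the first success in independent trials with success probability $p$. For $x\in\mathbb{R}^n$ we put $\|x\|\equiv\max_j|x_j|$, and inequalities between vectors are componentwise. The all-ones vector is $\mathbf{1}$ and the $j^{\rm th}$ unit vector is $e_j$. Equality in distribution is written $\eqd$, and $V\le_{\rm st}W$ means that $\Ebb[f(V)]\le\Ebb[f(W)]$ for all nonnegative nondecreasing $f$.

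\subsection{Delay distributions}

We use the model of \cite[\S II]{XieWeb}. Fix reception probabilities $q_1,\ldots,q_n\in(0,1]$ and a field size $2\le d\le\infty$, with $d^{-i}=0$ for $d=\infty$ and $i\in\Nbb$. A uniformly chosen coefficient vector of length $c$ lies outside a given subspace of dimension $k-1$ with probability $1-d^{k-1-c}$. Accordingly, the time that receiver $j$ takes to pass from rank $k-1$ to rank $k$ is
\begin{equation}
X_{j,k}^{(c)}\sim\Geo\left((1-d^{k-1-c})q_j\right),\quad j\in[n],\ k\in[c].
\end{equation}
In the model these $nc$ RVs are independent. The delay of receiver $j$ and the block delay are
\begin{equation}
Y_j^{(c)}\equiv\sum_{k=1}^c X_{j,k}^{(c)},\qquad
Y_{n:n}^{(c)}\equiv\max_{j\in[n]}Y_j^{(c)}.
\end{equation}

\begin{assumption}
We keep the labels of \cite{XieWeb} for three cases.
\begin{itemize}
\item[A1:] $d<\infty$, and $q_1,\ldots,q_n$ are arbitrary.
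\item[A2:] $d=\infty$, and $q_1,\ldots,q_n$ are arbitrary.
\item[A3:] $d=\infty$, and $q_1=\cdots=q_n=q$.
\end{itemize}
\end{assumption}

\subsection{Indexing by the missing rank}

The law of $X_{j,k}^{(c)}$ depends on $c$ and $k$ only through $i=c+1-k$, the number of dimensions still missing. We therefore take independent RVs
\begin{equation}
G_{j,i}\sim\Geo(p_{j,i}),\qquad p_{j,i}\equiv(1-d^{-i})q_j,
\end{equation}
for $j\in[n]$ and $i\in\Nbb$, and form the vectors $G_i\equiv(G_{1,i},\ldots,G_{n,i})$. For every $c$,
\begin{equation}
\label{eq:rep}
Y_{n:n}^{(c)}\eqd\|S_c\|,\quad\text{where } S_c\equiv G_1+\cdots+G_c.
\end{equation}
All moments of $\|S_c\|$ are finite, and $p_{j,i}$ is nondecreasing in $i$.

\section{Monotonicity of the delay per packet}
\label{sec:mono}

\begin{proposition}
\label{prop:mono}
Assume A1 or A2. Then $D_{c+1}\le D_c$ for all $c\in\Nbb$. The inequality is strict unless $d=\infty$ and at most one $q_j$ is less than $1$. In that case $D_c=1/\min_j q_j$ for all $c$.
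\end{proposition}

\begin{IEEEproof}
For $i\in[c+1]$ let $T_i\equiv S_{c+1}-G_i$. These vectors add up to $cS_{c+1}$, so the triangle inequality gives
\begin{equation}
\label{eq:triangle}
c\,\|S_{c+1}\|\le\|T_1\|+\cdots+\|T_{c+1}\|.
\end{equation}
Now $T_{c+1}=S_c$, and for $i\le c$ the vector $T_i$ is $S_c$ with the summand $G_i$ replaced by $G_{c+1}$, whose success probabilities are at least as large. Hence
\begin{equation}
\label{eq:swap}
\|T_i\|\le_{\rm st}\|S_c\|,\qquad i\in[c+1].
\end{equation}
(Explicitly, for $i\le c$ give each $j$ a fresh sequence of independent uniform RVs on $[0,1]$, and let $A_j$ and $B_j$ be the first times it is at most $p_{j,c+1}$ and $p_{j,i}$, respectively. With $R=S_c-G_i$ we have $T_i\eqd R+A\le R+B\eqd S_c$.) Taking expectations in \eqref{eq:triangle} and using \eqref{eq:swap} yields
\begin{equation}
c\,\Ebb\|S_{c+1}\|\le(c+1)\,\Ebb\|S_c\|,
\end{equation}
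which by \eqref{eq:rep} is $D_{c+1}\le D_c$.

For strictness, call receiver $j$ \emph{lossy} if $d<\infty$ or $q_j<1$. If there are two lossy receivers $a\ne b$, then with positive probability $G_1=\mathbf{1}+e_a$, $G_2=\mathbf{1}+e_b$, and $G_i=\mathbf{1}$ for $3\le i\le c+1$. On this event the two sides of \eqref{eq:triangle} are $c(c+2)$ and $(c+1)^2$, which differ by $1$. Thus $D_{c+1}<D_c$.

Otherwise there is an $a$ such that no receiver $j\ne a$ is lossy. Those receivers finish in exactly $c$ slots, so $Y_{n:n}^{(c)}=Y_a^{(c)}$ and $D_c$ is the average of $1/p_{a,1},\ldots,1/p_{a,c}$. The sequence $1/p_{a,i}$ is strictly decreasing if $d<\infty$, and is constantly $1/\min_j q_j$ if $d=\infty$.
\end{IEEEproof}

\begin{remark}
Prop.~\ref{prop:mono} contains Props.~16 and~17 of \cite{XieWeb}, including the strict inequality obtained in their proofs. The exceptional case, for example a single receiver with an infinite field, is tacitly excluded there.
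\end{remark}

The same two inequalities control more than the mean.

\begin{corollary}
\label{cor:icx}
Assume A1 or A2. If $f:[0,\infty)\to[0,\infty)$ is nondecreasing and convex, then $\Ebb[f(Y_{n:n}^{(c)}/c)]$ is nonincreasing in $c$. In particular, so is $\Ebb[(Y_{n:n}^{(c)}/c)^r]$ for each $r\ge1$.
\end{corollary}

\begin{IEEEproof}
Divide \eqref{eq:triangle} by $c(c+1)$. Since $f$ is nondecreasing and convex,
\begin{equation}
f\left(\frac{\|S_{c+1}\|}{c+1}\right)\le\frac{1}{c+1}\sum_{i=1}^{c+1}f\left(\frac{\|T_i\|}{c}\right).
\end{equation}
By \eqref{eq:swap}, each term of the sum has expectation at most $\Ebb[f(\|S_c\|/c)]$.
\end{IEEEproof}

\begin{remark}
The finite field proof in \cite{XieWeb} computes with the geometric probability mass function. Apart from strictness, our proof uses the distributions only in \eqref{eq:swap}. The weak inequality and Cor.~\ref{cor:icx} therefore hold for any independent nonnegative waiting times with $G_{j,i+1}\le_{\rm st}G_{j,i}$ for all $i$ and $j$; one takes $(A_j,B_j)$ to be the quantile coupling of $G_{j,c+1}$ and $G_{j,i}$.
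\end{remark}

\section{Further dependence on the blocklength $c$}
\label{sec:further}

This section identifies the value to which $D_c$ decreases, and then shows that the decrease need not be convex. Both proofs are in the Appendix.

\subsection{Delay per packet as $c\to\infty$}

The next result is due to Xie and Weber \cite[Props.~13 and~14]{XieWeb}, and for the expectation to \cite{CogShr}. We include a proof in which Ces\`aro's lemma and the Cauchy--Schwarz inequality replace the integral estimates and the uniform integrability argument of \cite{XieWeb}.

\begin{proposition}
\label{prop:limit}
Assume A1 or A2. As $c\to\infty$, $Y_{n:n}^{(c)}/c$ tends to $1/\min_j q_j$ in $r^{\rm th}$ mean for every $r\in\Nbb$, and hence in probability.
\end{proposition}

\subsection{Failure of convexity}

It is conjectured in \cite[\S VII]{XieWeb} that $D_c$ is convex in $c$, so that successive increases in the blocklength bring diminishing returns. This fails even for identical receivers.

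\begin{proposition}
\label{prop:nonconvex}
Assume A3. For every $c\ge15$ there exist $n\in\Nbb$ and $q\in(0,1)$ such that
\begin{equation}
D_{c-1}-2D_c+D_{c+1}<0.
\end{equation}
\end{proposition}

\begin{remark}
The example has very many receivers and very rare erasures. The largest number of erasures at any receiver then concentrates on two consecutive integers, a phenomenon known for discrete maxima from the work of Anderson \cite{And}. We choose the parameters so that the mass moves quickly from the smaller integer to the larger one near blocklength $c$. The proof lets $n\to\infty$ and says nothing about small $n$.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

The decrease of the expected delay per packet follows, for every field size, from the triangle inequality \eqref{eq:triangle} and the replacement of one summand in \eqref{eq:swap}. The conclusion extends to all moments, but it cannot be strengthened to convexity in $c$.

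Two questions are left open. First, we do not know the least $n$ for which convexity can fail. Second, over a finite field, receivers that hear the same slot obtain the same coefficient vector, so the independence across receivers in the model of \cite{XieWeb} is an idealization; see Tsimbalo, Tassi, and Piechocki \cite{TsiTas}. It would be of interest to prove monotonicity with this dependence included.

\appendices

\section{Proofs from \S\ref{sec:further}}

\begin{IEEEproof}[Proof of Prop.~\ref{prop:limit}]
Since $1/p_{j,i}\to1/q_j$ as $i\to\infty$, Ces\`aro's lemma gives $\Ebb[Y_j^{(c)}/c]\to1/q_j$. Since $p_{j,i}\ge q_j/2$, each moment of $G_{j,i}$ is bounded uniformly in $i$. Thus $\mathrm{Var}(Y_j^{(c)}/c)=O(1/c)$ by independence, and each moment of $Y_j^{(c)}/c$ is bounded in $c$ by Minkowski's inequality. The RV $W_c\equiv|Y_{n:n}^{(c)}/c-\max_j(1/q_j)|$ satisfies
\begin{equation}
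W_c^2\le\sum_{j=1}^n\left(\frac{Y_j^{(c)}}{c}-\frac{1}{q_j}\right)^2.
\end{equation}
Hence $\Ebb[W_c^2]\to0$, and each moment of $W_c$ is bounded in $c$. By the Cauchy--Schwarz inequality, $(\Ebb[W_c^r])^2\le\Ebb[W_c^2]\,\Ebb[W_c^{2r-2}]\to0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Prop.~\ref{prop:nonconvex}]
Fix $m\in\Nbb$ and $\lambda>0$, to be chosen below. Let $n\to\infty$ with erasure probability $\varepsilon\equiv1-q=(\lambda/n)^{1/m}$. We first find the limit of $D_b$ for a fixed blocklength $b$.

For $s\in\Nbb$ put $\pi_s\equiv\Pbb(Y_1^{(b)}\ge b+s)$. This is the probability of at least $s$ erasures in the first $b+s-1$ slots. Bounding it below by the probability of exactly $s$ erasures, and above by the union bound, gives
\begin{equation}
\label{eq:pi}
q^{b-1}\binom{b+s-1}{s}\varepsilon^s\le\pi_s\le\binom{b+s-1}{s}\varepsilon^s.
\end{equation}
Summing tail probabilities, and using independence across receivers,
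\begin{equation}
\Ebb\left[Y_{n:n}^{(b)}\right]=b+\sum_{s=1}^{\infty}\left(1-(1-\pi_s)^n\right).
\end{equation}
Because $n\varepsilon^m=\lambda$ and $\varepsilon\to0$, \eqref{eq:pi} has three consequences.
\begin{itemize}
\item[$i)$] For $s<m$ we have $n\pi_s\to\infty$, so each of these $m-1$ terms tends to $1$.
\item[$ii)$] The term $s=m$ tends to $1-z_b$, where $z_b\equiv\exp\left(-\lambda\binom{b+m-1}{m}\right)$.
\item[$iii)$] The terms with $s>m$ total at most $\sum_{s>m}n\pi_s\le\lambda\sum_{s>m}2^{b+s}\varepsilon^{s-m}$, which tends to $0$.
\end{itemize}
Therefore
\begin{equation}
\label{eq:Dlimit}
D_b\to1+\frac{m-z_b}{b}.
\end{equation}

Now take $m=2(c-1)$ and choose $\lambda$ so that $z_{c-1}=1/2$. Since
\begin{equation}
\binom{c+m-1}{m}\bigg/\binom{c+m-2}{m}=\frac{c+m-1}{c-1}=3,
\end{equation}
we have $z_c=1/8$. By \eqref{eq:Dlimit} for $b=c-1,c,c+1$, the second difference $D_{c-1}-2D_c+D_{c+1}$ tends to
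\begin{align}
&\frac{2m}{c(c^2-1)}-\frac{1}{2(c-1)}+\frac{1}{4c}-\frac{z_{c+1}}{c+1}\nonumber\\
&\qquad<\frac{4}{c(c+1)}-\frac{1}{4c}=\frac{15-c}{4c(c+1)}\le0.
\end{align}
It is thus negative for all sufficiently large $n$.
\end{IEEEproof}

\end{document}
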